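\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,graphicx}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LJ}{$\{\mathsf{L},\reflectbox{$\mathsf{L}$}\}$}
\newcommand{\cage}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\large\sc On the complexity of separating Stick graphs from graphs outside their superclasses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
\begin{minipage}{13cm}
\paragraph{Abstract}
{\small A Stick graph is an intersection graph of vertical and horizontal segments that go upwards, respectively rightwards, from a common line of slope $-1$. Rusu proved that recognizing these graphs is NP-complete.

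We prove that it is NP-hard even to distinguish Stick graphs from bipartite graphs that have Ferrers dimension greater than three and are not outer-1-string graphs. This holds for inputs given with a stabbed grid intersection representation. Hence every class containing the Stick graphs, and whose bipartite members have Ferrers dimension at most three or are outer-1-string graphs, is NP-hard to recognize. In particular, recognition is NP-complete for segment-ray graphs, 3-dimensional grid intersection graphs and grounded \LJ-graphs, which answers three open questions.}
\end{minipage}
\end{center}
\bigskip

\section{Introduction}

The intersection graph of a family of sets has one vertex per set, and an edge for each two sets that meet. When the sets are horizontal and vertical segments, parallel segments being disjoint, one obtains the {\em grid intersection graphs} (GIG), whose recognition is NP-complete \cite{Kra}. Chaplick, Felsner, Hoffmann and Wiechert \cite{CFHW} organized the subclasses of GIG into a hierarchy, and left the recognition of most of them open.

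Several of these subclasses contain the {\em Stick graphs}, in which the bottom ends of the vertical segments and the left ends of the horizontal segments are on a line of slope $-1$, called the {\em ground line}. A {\em BipHook graph} is a bipartite {\em max point-tolerance graph}, that is, a bipartite intersection graph of $\mathsf L$-shapes with their corners on such a line. A GIG is {\em stabbable} if it has a representation in which one line meets all the segments. It is a {\em segment-ray graph} (SegRay) if its vertical segments can be taken to be downward rays, and it is {\em 3-dimensional} if, seen as a poset of height two, it has dimension at most three. A second hierarchy above the Stick graphs consists of classes of curves attached to a line or a circle \cite{CFMTV,JT,CGR}. It goes through grounded $\mathsf L$-graphs, grounded \LJ-graphs and grounded segment graphs up to {\em outer-1-string graphs}, where any two curves cross at most once.

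Stick graphs can be recognized in polynomial time if the order of the vertical segments is prescribed \cite{CKL}. Without this information the problem is NP-complete, as shown by Rusu \cite{Rusu}, who deduced the same for BipHook and max point-tolerance graphs. Her paper ends by asking about 3-dimensional GIG, stabbable GIG and SegRay graphs. Chakraborty, Gajjar and Rusu \cite{CGR} then proved NP-completeness for stabbable GIG and for grounded $\mathsf L$-graphs, with one reduction for each class. To our knowledge, the cases of 3-dimensional GIG and SegRay graphs have remained open, as has the case of grounded \LJ-graphs raised by Jel\'inek and T\"opfer \cite{JT}.

Higher in the two hierarchies, hardness is known for whole intervals of classes. Chakraborty and Gajjar \cite{CG} proved it for every class between GIG and 1-string graphs. Anti\'c, Jel\'inek, Kratochv\'il and Stumpf \cite{AJKS} recently proved it for every class between outer-1-string and outerstring graphs, using graphs with triangles. Neither result applies to the three open classes. On the side of posets of height two, deciding whether the interval dimension is at most three is NP-complete by Yannakakis \cite{Yan}, and the same for the dimension is a theorem of Felsner, Musta\c{t}\u{a} and Pergel \cite{FMP}.

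We strengthen Rusu's theorem to a hardness result for intervals of classes that start at the Stick graphs. From a 3SAT formula we build a stabbable GIG, together with a stabbed representation of it. If the formula is satisfiable, the graph is a Stick graph. Otherwise, its Ferrers dimension exceeds three and it is not an outer-1-string graph. This single reduction settles the three open cases. It also gives the known hardness results for Stick, BipHook, max point-tolerance, grounded $\mathsf L$- and outer-1-string graphs, and for dimension three at height two, now on inputs that come with a stabbed representation.

The proof does not rely on the theorem of \cite{Rusu}, but it takes several ideas from that paper. A variable is encoded by two exchangeable stars whose leaves have different lengths, a clause involves a segment that slides past two others, and the intersections between distant gadgets are read off a fixed order of the gadgets. Fixing that order with a long cycle goes back to the Cycle Lemma of Cardinal et al.\ \cite{CFMTV}; see also \cite{JT,Rusu,AJKS}. The main new ingredients are a clause gadget and a frame of constant size that can be analysed by 3-colouring non-edges, without any geometry.

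Section~\ref{sec:def} fixes the terminology. The graph is built and analysed in Section~\ref{sec:red}, and the main theorem is drawn in Section~\ref{sec:main}. Its applications are in Section~\ref{sec:app}, and Section~\ref{sec:concl} lists open questions.

\section{Definitions and notation}\label{sec:def}

Let $G=(A\cup B,E)$ be a bipartite graph. The vertices of $A$ are meant to be vertical segments, and those of $B$ horizontal ones. We write $b\sim a$ for adjacency and $N(\cdot)$ for neighbourhoods. A {\em gap} is a non-adjacent pair $(b,a)\in B\times A$.

A linear order $\prec$ on $A\cup B$ is a {\em Stick order} if $b\prec a$ for each edge $ba$ with $b\in B$, and each gap $(b,a)$ satisfies at least one of the following conditions (left, right, top):
\begin{center}
(L) $a\prec b$;\qquad (R) $a'\prec a$ for all $a'\in N(b)$;\qquad (T) $b\prec b'$ for all $b'\in N(a)$.
\end{center}
A Stick order gives a Stick representation (compare \cite{DHKLM}). Start the segment of the $i$-th vertex at $(i,-i)$, and stop it half a unit beyond its farthest neighbour. Adjacent segments then cross, and each of (L), (R), (T) keeps the two segments of a gap apart.

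The {\em dimension} of $G$ is the order dimension of the poset in which $b<a$ exactly when $b\in B$, $a\in A$ and $b\sim a$. The {\em Ferrers dimension} of $G$ is the least number of real functions $\phi_i$ on $A\cup B$ such that $b\sim a$ if and only if $\phi_i(b)\le\phi_i(a)$ for all $i$. Two gaps $(b,a)$ and $(b',a')$ {\em conflict} if $b\sim a'$ and $b'\sim a$. The {\em conflict graph} $\Gamma(G)$ has the gaps as vertices and the conflicts as edges. It is a classical tool for bounding the Ferrers dimension \cite{Cogis}. None of these notions is affected by exchanging $A$ and $B$.

We use the following results of \cite{CFHW}: Stick $\subseteq$ BipHook $\subseteq$ SegRay; every Stick graph has dimension at most three; every GIG has dimension at most four. The next facts are also known.

\begin{prop}\label{prop:ferrers}
SegRay graphs and bipartite graphs of dimension at most three have Ferrers dimension at most three. If $G$ has Ferrers dimension at most three, then $\Gamma(G)$ is 3-colourable.
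\end{prop}

\begin{proof}
The downward ray from $(x,y)$ meets the segment $[x_1,x_2]\times\{y'\}$ if and only if $x_1\le x$, $-x_2\le -x$ and $y'\le y$. For a realizer, take the ranks in its linear extensions as the functions $\phi_i$. For the last claim, colour each gap $(b,a)$ with an index $i$ such that $\phi_i(b)>\phi_i(a)$. Two conflicting gaps of colour $i$ would give $\phi_i(b)>\phi_i(a)\ge\phi_i(b')>\phi_i(a')\ge\phi_i(b)$.
\end{proof}

An {\em outer-1-string representation} consists of simple curves in a closed disk. Each curve meets the boundary circle only at one of its ends, its {\em anchor}, and the anchors are distinct. Two curves have at most one common point, and they cross there. This is the convention of \cite{JT,AJKS}. Every Stick graph has such a representation: prolong the segments slightly and map the half-plane to a disk. A vertex, its curve and its anchor are denoted by the same letter.

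\section{The reduction}\label{sec:red}

We start from the following NP-complete problem \cite{GJ}.
\medskip

\noindent{\sc 3SAT}

\noindent{\bf Input:} A set of clauses, each with three literals on distinct variables from an ordered set $Y$.

\noindent{\bf Output:} Can all the clauses be satisfied simultaneously?

\paragraph{Conventions} Replace each clause $(\mu\vee\mu'\vee\mu'')$ with $(x\vee\mu'\vee\mu'')$ and $(\bar x\vee\mu\vee\mu')$, where $x$ is a new variable. This preserves satisfiability. Let $X$ be the set of new variables and $\mathcal K$ the set of new clauses, both ordered arbitrarily. Each clause of $\mathcal K$ is written $K=(\lambda_0\vee\lambda_1\vee\lambda_2)$, where $\lambda_0$ is a literal over $X$, the literals $\lambda_1,\lambda_2$ are over $Y$, and the variable of $\lambda_1$ precedes that of $\lambda_2$. We now build a bipartite graph $\GG$ from $\mathcal K$.

\subsection{Blocks, spans and links}

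The vertices of $\GG$ are partitioned into a sequence of {\em blocks}. The edges inside a block are listed explicitly, and those between blocks follow from one rule.

Each vertex is either {\em short} or {\em long}. A long vertex has a {\em target}, which is a later block for a vertex of $B$ and an earlier block for a vertex of $A$. The {\em span} of a long vertex is the union of the blocks from its own block to its target, both included. The span of a short vertex is its own block. Some pairs $(b,a)\in B\times A$, in which the block of each vertex is the target of the other, are declared to be {\em links}. The rule is:
\begin{quote}
Two vertices $b\in B$ and $a\in A$ from different blocks are adjacent if and only if each of them lies in the span of the other and $(b,a)$ is not a link.
\end{quote}

An order of a block is {\em admissible} if $b\prec a$ for each edge $ba$ of the block with $b\in B$, and each gap $(b,a)$ of the block satisfies (L), or satisfies (R) with $b$ short, or satisfies (T) with $a$ short. A link $(b,a)$ is {\em settled} by the order of the block of $b$ if $b$ precedes all the neighbours of $a$ in that block. It is settled by the order of the block of $a$ if $a$ follows all the neighbours of $b$ in that block.

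\begin{prop}\label{prop:assembly}
In a graph defined by this rule, choose an admissible order for each block, so that each link is settled by at least one of its two blocks. Then the concatenation of these orders is a Stick order.
\end{prop}

\begin{proof}
The neighbours of a vertex lie in its span. So every edge $ba$ has $b\prec a$, and the gaps inside a block satisfy (L), (R) or (T) in the whole graph. Let $(b,a)$ be a gap between two blocks that fails (L). If $a$ is outside the span of $b$, then (R) holds. If $b$ is outside the span of $a$, then (T) holds. Otherwise $(b,a)$ is a link. The span of $a$ then starts with the block of $b$, and the span of $b$ ends with the block of $a$. So (T) or (R) holds, according to the block that settles the link.
\end{proof}

\subsection{The frame and the ring}

Each vertex of this subsection is long and forms a block by itself. The {\em frame} has the vertices
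\[
h,h',q_0,q_1,q_2,b_1,b_2\in B\qquad\text{and}\qquad v,v',p_1,p_2,p_3,a_1,a_2\in A .
\]
The frame and the gadgets, which are one block each, are arranged in nine {\em sections}:
\[
\begin{array}{lll}
S_1:\ h,\,h' & S_2:\ q_0 & S_3:\ \text{the gadgets of the variables in }X\\
S_4:\ b_1,\,p_1,\,q_1,\,a_1\qquad & S_5:\ \text{the clause gadgets}\qquad & S_6:\ b_2,\,p_2,\,q_2,\,a_2\\
\multicolumn{3}{l}{S_7:\ \text{the gadgets of the variables in }Y\qquad\quad S_8:\ p_3\qquad\quad S_9:\ v',\,v.}
\end{array}
\]
The gadgets in a section follow the order of $X$, $\mathcal K$ or $Y$. We call {\em full} the vertices of $B$ with target $v$ and the vertices of $A$ with target $h$. The vertices $h,q_0,q_1,q_2$ and $v,p_1,p_2,p_3$ are full. The target of $h',b_1,b_2$ is $v'$, and the target of $v',a_1,a_2$ is $h'$. Note that $h\sim v$ and $h'\sim v'$, whereas $(h,v')$ and $(h',v)$ are gaps.

The {\em ring} has the vertices $c_0,\dots,c_{28}\in B$ and $d_0,\dots,d_{28}\in A$, in the order
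\[
c_0,\quad c_1,d_0,\quad c_2,d_1,\quad\dots,\quad c_{28},d_{27},\quad d_{28}.
\]
The target of $c_k$ is $d_k$ for $k\geq 1$, the target of $d_k$ is $c_k$ for $k\le 27$, and $c_0,d_{28}$ are the targets of each other. The whole sequence of blocks is obtained by inserting $S_j$ between $d_{3j-1}$ and $c_{3j+1}$, for $1\le j\le 9$. By the rule, the ring induces the chordless cycle $c_0d_0c_1d_1\cdots c_{28}d_{28}$.

\subsection{The variable gadgets}

The gadget of a variable is the disjoint union of two stars, one for each of its literals $\lambda$. The centre $n_\lambda$ of the star is short. One leaf, $e_\lambda$, is full. There is one more leaf $\ell_i^K$ for each clause $K$ whose literal $\lambda_i$ is equal to $\lambda$. This leaf is long, and its target is the gadget of $K$. For a variable in $X$, the leaves are in $B$ and the centres in $A$. For a variable in $Y$, the leaves are in $A$ and the centres in $B$.

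\subsection{The clause gadgets}

The gadget of $K=(\lambda_0\vee\lambda_1\vee\lambda_2)$ has eleven vertices. We omit the superscript $K$ when the clause is fixed. In $B$, the vertices $u_1,u_2,g$ are long and $z,t,t'$ are short. In $A$, the vertices $u_0,f$ are long and $s,r,r'$ are short. The edges of the gadget are given by
\[
u_0\sim u_1,u_2,g,z,t';\qquad f\sim u_1,u_2,g,z,t;\qquad s\sim u_1,u_2,g,t;\qquad r\sim u_2,z;\qquad r'\sim u_1 .
\]
The idea is that each false literal forbids one of the three conditions for the gap $(z,s)$.

\paragraph{Connections with the other gadgets} The vertices $f$ and $g$ are full. The target of $u_i$ is the gadget of the variable of $\lambda_i$. The links of $\GG$ are the pairs $(\ell_0,u_0)$, $(u_1,\ell_1)$ and $(u_2,\ell_2)$ of all the clauses. We call them links $0$, $1$ and $2$ of their clause.

The graph $\GG$ is now defined. It has $72+4|X\cup Y|+14|\mathcal K|$ vertices.

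\begin{rmk}\label{rem:links}
In the gadget of $K$, the only neighbour of $\ell_0$ is $f$, the neighbours of $\ell_1$ are $u_2$ and $g$, and the only neighbour of $\ell_2$ is $g$. Hence an order of this gadget settles
\begin{center}
link 0 if $f\prec u_0$,\qquad link 1 if $u_1\prec u_2$ and $u_1\prec g$,\qquad link 2 if $u_2\prec g$.
\end{center}
In the gadget of the variable of $\lambda_i$, the neighbours of $u_i$ are $e_{\lambda_i}$, $e_{\bar\lambda_i}$, and the leaves that belong to clauses after $K$ (if $i=0$) or before $K$ (if $i=1,2$).
\end{rmk}

\begin{rmk}\label{rem:ring}
Each long vertex of $S_j$ has its target in another section. So it has exactly one neighbour on the ring, which is $c_{3j}$ or $d_{3j}$. Each short vertex has no neighbour on the ring, and has a long neighbour in its own block. Thus $S_j\cup\{c_{3j},d_{3j}\}$ induces a connected graph, and $\GG$ is connected.
\end{rmk}

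\subsection{Stick and stabbed representations}

\begin{prop}\label{prop:var}
For each truth value of a variable, its gadget has an admissible order that settles the links of all the occurrences of the true literal.
\end{prop}

\begin{proof}
For a variable in $X$, list the star of $\lambda$ as follows: the leaves $\ell_0^K$ in the order of the clauses, then $e_\lambda$, then $n_\lambda$. Put the star of the true literal first. Each gap of the block satisfies (L) or (T).

For a variable in $Y$, list the star as $n_\lambda$, then $e_\lambda$, then the leaves $\ell_i^K$ in the order of the clauses. Put the star of the true literal last. Each gap of the block satisfies (L) or (R).

The centres are short, so both orders are admissible. The claim on links follows from the last sentence of Remark~\ref{rem:links}.
\end{proof}

\begin{prop}\label{prop:clause}
For each $i\in\{0,1,2\}$, the clause gadget has an admissible order $\pi_i$ that settles the two links other than link $i$.
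\end{prop}

\begin{proof}
The three orders are given in the table.
\[
\begin{array}{c|l|ccccc}
 & \text{order} & (z,s)&(t,u_0)&(u_1,r)&(g,r)&(t,r)\\\hline
\pi_0 & u_1,r',z,u_2,r,g,t',u_0,t,f,s & \rm R&\rm L&\rm T&\rm L&\rm L\\
\pi_1 & z,u_2,r,u_1,r',g,t,s,f,t',u_0 & \rm T&\rm R&\rm L&\rm L&\rm L\\
\pi_2 & u_1,r',g,t,u_2,s,z,f,r,t',u_0 & \rm L&\rm R&\rm T&\rm T&\rm T
\end{array}
\]
In each order, every vertex of $A$ follows its neighbours in the gadget. The vertex $r'$ comes right after its only neighbour, so the gaps containing $r'$ satisfy (L) or (T). The vertex $t'$ comes right before its only neighbour, so the gaps containing $t'$ satisfy (L) or (R). Five gaps remain, and the table gives a condition for each. It uses (R) only for the short vertices $z,t$, and (T) only for the short vertices $s,r$. The claim on links is checked with Remark~\ref{rem:links}.
\end{proof}

\begin{prop}\label{prop:yes}
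If $\mathcal K$ is satisfiable, then $\GG$ is a Stick graph.
\end{prop}

\begin{proof}
Order the variable gadgets by Proposition~\ref{prop:var}, following a satisfying assignment. In each clause choose a true literal $\lambda_i$, and order the gadget by $\pi_i$. All the links are settled, so Proposition~\ref{prop:assembly} applies.
\end{proof}

\begin{prop}\label{prop:stab}
Whether or not $\mathcal K$ is satisfiable, $\GG$ is a stabbable GIG, and a stabbed representation of $\GG$ can be computed in polynomial time.
\end{prop}

\begin{proof}
Let $\GG'$ be obtained by deleting the edges $gs$, $gf$ and $gu_0$ in each clause gadget. Order each clause gadget of $\GG'$ as in $\pi_2$, except that $g$ is moved to the end:
\[
u_1,r',t,u_2,s,z,f,r,t',u_0,g .
\]
The gaps of the block that contain $g$ satisfy (L), and the others behave as in $\pi_2$. So this order is admissible in $\GG'$, and it settles all three links. Give the variable gadgets any admissible orders. Proposition~\ref{prop:assembly} yields a Stick representation of $\GG'$.

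In each clause gadget, now prolong $g$ to the left as far as the abscissa of $s$, and prolong $s,f,u_0$ downwards as far as the ordinate of $g$. The added pieces are below the ground line, and pieces from different gadgets have disjoint ranges of abscissas. So exactly the deleted edges are restored. Every segment still meets the ground line.
\end{proof}

\subsection{Colourings of the conflict graph}

Fix a proper 3-colouring of $\Gamma(\GG)$. The gaps $(h,v')$ and $(h',v)$ conflict. Call their colours T and R respectively, and call the third colour L. These are only names, as no representation is assumed here.

A gap $(b,a)$ {\em straddles} a section if the section lies strictly between $b$ and $a$ and is contained in the spans of both.

\begin{prop}\label{prop:frame}
Let $(b,a)$ be a gap.
\begin{itemize}
\item[(a)] If $b$ and $a$ are both full, then $(b,a)$ has colour {\rm L}.
\item[(b)] If $(b,a)$ straddles $S_4$ or $S_6$, then its colour is {\rm T} or {\rm R}. It is {\rm R} when $a$ is full, and {\rm T} when $b$ is full.
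\end{itemize}
\end{prop}

\begin{proof}
The vertex $h$ is adjacent to all the full vertices of $A$, and $v$ to all the full vertices of $B$. So $b\ne h$ when $a$ is full, and $a\neq v$ when $b$ is full.

(a) We have $b\sim v,v'$ and $a\sim h,h'$. Hence $(b,a)$ conflicts with both $(h,v')$ and $(h',v)$.

(b) Let $b_i,p_i,q_i,a_i$ be the straddled section. By (a), the gap $(q_i,p_i)$ has colour L. The gap $(h,a_i)$ conflicts with $(q_i,p_i)$ and $(h',v)$, so it has colour T. The gap $(b_i,v)$ conflicts with $(q_i,p_i)$ and $(h,v')$, so it has colour R. Since $b\sim p_i$ and $q_i\sim a$, the gap $(b,a)$ conflicts with $(q_i,p_i)$. If $a$ is full, then $b\sim a_i$ and $h\sim a$, so $(b,a)$ also conflicts with $(h,a_i)$. If $b$ is full, then $b\sim v$ and $b_i\sim a$, so $(b,a)$ also conflicts with $(b_i,v)$.
\end{proof}

\begin{prop}\label{prop:colour}
If $\Gamma(\GG)$ is 3-colourable, then $\mathcal K$ is satisfiable.
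\end{prop}

\begin{proof}
Call a literal $\lambda$ {\em selected} if the gap formed by $n_\lambda$ and $e_{\bar\lambda}$ has colour L. This gap conflicts with the one formed by $n_{\bar\lambda}$ and $e_\lambda$, so $\lambda$ and $\bar\lambda$ are never both selected. It is therefore enough to show that every clause has a selected literal.

Assume that $K=(\lambda_0\vee\lambda_1\vee\lambda_2)$ has none, and write $e_i$ for $e_{\lambda_i}$. Proposition~\ref{prop:frame} gives the following colours:
\begin{align*}
\text{R}:&\quad(\ell_0,v),\ (u_1,v),\ (u_2,v),\ (u_1,e_2);\\
\text{T}:&\quad(h,u_0),\ (h,\ell_1),\ (h,\ell_2);\\
\text{L}:&\quad(g,p_1),\ (q_2,f).
\end{align*}
It also shows that each link has colour T or R.

The gap $(e_{\bar\lambda_0},n_{\lambda_0})$ conflicts with $(\ell_0,v)$ and does not have colour L, so it has colour T. It conflicts with the link $(\ell_0,u_0)$, which therefore has colour R. For $i=1,2$, the gap $(n_{\lambda_i},e_{\bar\lambda_i})$ conflicts with $(h,\ell_i)$ and does not have colour L, so it has colour R. It conflicts with the link $(u_i,\ell_i)$, which therefore has colour T.

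Read the next table from top to bottom. In each row, the first gap conflicts with two gaps whose colours are already known and different, and this determines its colour.
\[
\begin{array}{c|ll|c}
\text{gap}&\multicolumn{2}{c|}{\text{conflicts with}}&\text{colour}\\\hline
(z,e_1) & (h,u_0):\rm T & (q_2,f):\rm L & \rm R\\
(e_0,s) & (u_1,v):\rm R & (g,p_1):\rm L & \rm T\\
(g,r) & (u_2,v):\rm R & (u_2,\ell_2):\rm T & \rm L\\
(u_2,r') & (u_1,e_2):\rm R & (u_1,\ell_1):\rm T & \rm L\\
(u_1,r) & (z,e_1):\rm R & (u_2,r'):\rm L & \rm T\\
(t',f) & (h,u_0):\rm T & (\ell_0,u_0):\rm R & \rm L\\
(t,u_0) & (e_0,s):\rm T & (t',f):\rm L & \rm R
\end{array}
\]
Finally, the gap $(z,s)$ conflicts with $(g,r)$, $(u_1,r)$ and $(t,u_0)$. These have colours L, T and R, so no colour is left for $(z,s)$, a contradiction.
\end{proof}

\subsection{Outer-1-string representations}

Fix an outer-1-string representation of $\GG$. Two vertex sets are {\em independent} if they are disjoint and no edge joins them. By the Jordan curve theorem, two anchors of a connected set never alternate on the circle with two anchors of a connected set independent of it.

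\begin{prop}\label{prop:order}
The circle can be oriented and given a starting point so that the resulting order $\prec$ of the anchors satisfies $S_1\prec S_2\prec\dots\prec S_9$.
\end{prop}

\begin{proof}
Call $w_j=d_{3j+1}$, for $0\le j\le9$, the {\em markers}. Take four markers in their order along the ring. The path of the ring from the first to the second is independent of the path from the third to the fourth. The same holds for the other two paths. Among the three ways of pairing four points of a circle, exactly one is alternating. So the first and third markers alternate with the second and fourth. It follows that two markers that are consecutive along the ring are never separated on the circle by two other markers. Thus we may orient the circle so that the markers appear in the order $w_0,\dots,w_9$, and we start at $w_0$.

Let $y\in S_j$, and let $w$ be a marker other than $w_{j-1}$ and $w_j$. By Remark~\ref{rem:ring}, the union of $S_j$ and the path of the ring from $w_{j-1}$ to $d_{3j}$ is connected, and is independent of the path from $w_j$ to $w$. Likewise, the union of $S_j$ and the path from $c_{3j}$ to $w_j$ is connected, and is independent of the path from $w$ to $w_{j-1}$. (All these paths follow the increasing cyclic order of the indices.) Two of the three pairings are thus excluded, so $y,w$ alternate with $w_{j-1},w_j$. Hence $w_{j-1}\prec y\prec w_j$.
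\end{proof}

Consider an edge $ba$ with $b\in B$ and $a\in A$. The parts of $b$ and $a$ between their anchors and their crossing point cut the disk into two closed regions. Each region is bounded by an arc of the circle, a {\em $b$-side} and an {\em $a$-side}. The two curves cross and do not meet again, so both of them continue in the same region. We call the other region {\em clean}. If $b\prec a$, the {\em cage} $\cage ba$ is the region whose arc runs from $b$ to $a$ in the order $\prec$.

Suppose that a third curve is anchored on the arc of the clean region, and call its intersection with that region its {\em trace}. If the curve is adjacent to neither $b$ nor $a$, its trace is the whole curve. If it is adjacent to $a$, then it belongs to $B$ and avoids $b$. It cannot meet $a$ without reaching the $a$-side, and after crossing there it cannot return. So its trace runs from its anchor to the $a$-side. Symmetrically, the trace of a neighbour of $b$ runs from its anchor to the $b$-side.

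\begin{prop}\label{prop:cage}
Let $b,b'\in B$ and $a,a'\in A$, with $b\sim a$.
\begin{itemize}
\item[(a)] If $b,b',a',a$ appear in this order on the arc of the clean region of $ba$, and if $b'\sim a$ and $b\sim a'$, then $b'\sim a'$.
\item[(b)] Let $\cage ba$ be clean. If $b\prec b'\prec a$ and $b'\sim a$, then $\cage{b'}a$ is clean. If $b\prec a'\prec a$ and $b\sim a'$, then $\cage b{a'}$ is clean.
\item[(c)] If $b\in S_j$ and $a\in S_k$ are full and $1<j<k<9$, then $\cage ba$ is clean.
\end{itemize}
\end{prop}

\begin{proof}
(a) The trace of $b'$ ends on the $a$-side, and that of $a'$ on the $b$-side. Their ends alternate on the boundary of the region, so the traces meet.

(b) The trace of $b'$ cuts $\cage ba$ into two parts, one of which is $\cage{b'}a$. After crossing $b'$, the curve $a$ goes on to its crossing with $b$, which is outside $\cage{b'}a$. So $\cage{b'}a$ is clean. The second claim is symmetric.

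(c) Otherwise the other region is clean. By Proposition~\ref{prop:order}, its arc contains $b,h,v',a$ in this order. We have $h\sim a$ and $b\sim v'$, so (a) gives $h\sim v'$, which is false.
\end{proof}

For $i=1,2,3$, let $D_i=\cage{q_{i-1}}{p_i}$. This cage is clean, and its arc contains the anchors of $S_{2i+1}$. The short vertices of $S_{2i+1}$ are adjacent to neither $q_{i-1}$ nor $p_i$, so their curves lie in $D_i$. The long vertices of $S_{2i+1}$ are adjacent to $p_i$ if they are in $B$, and to $q_{i-1}$ if they are in $A$. So the trace of a long vertex $c$ cuts $D_i$ in two, and separates the anchors before $c$ from those after $c$. This gives the following rule.
\begin{itemize}
\item[($*$)] Let $c\in S_{2i+1}$ be long. Let $P$ be a path on three vertices of $S_{2i+1}$ that is independent of $\{c\}$ and whose middle vertex is short. Then the ends of $P$ are both before $c$ or both after $c$.
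\end{itemize}
Indeed, the middle curve lies in $D_i$, so the three traces form a connected set that avoids $c$.

\begin{prop}\label{prop:outer}
If $\GG$ is an outer-1-string graph, then $\mathcal K$ is satisfiable.
\end{prop}

\begin{proof}
Declare a literal $\lambda$ over $X$ true if $e_\lambda\prec e_{\bar\lambda}$, and a literal $\lambda$ over $Y$ true if $e_{\bar\lambda}\prec e_\lambda$. This is a truth assignment. Assume that all the literals of $K=(\lambda_0\vee\lambda_1\vee\lambda_2)$ are false, and write $\bar e_i$ for $e_{\bar\lambda_i}$. Applying ($*$) to $\bar e_i$ and the path $\ell_i,n_{\lambda_i},e_{\lambda_i}$ gives
\[
\bar e_0\prec\ell_0,\qquad \ell_1\prec\bar e_1,\qquad \ell_2\prec\bar e_2 .
\]
The cages $\cage{\bar e_0}f$, $\cage{q_1}{\bar e_1}$ and $\cage g{\bar e_2}$ are clean by Proposition~\ref{prop:cage}(c). Then $\cage{u_2}{\bar e_1}$ is clean by Proposition~\ref{prop:cage}(b). By Remark~\ref{rem:links} and Proposition~\ref{prop:cage}(a), each of the orders
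\[
\bar e_0\prec\ell_0\prec u_0\prec f,\qquad
u_2\prec u_1\prec\ell_1\prec\bar e_1,\qquad
g\prec u_2\prec\ell_2\prec\bar e_2
\]
would make the two vertices of a link adjacent. The middle inequality of each order holds by Proposition~\ref{prop:order}. We conclude that $f\prec u_0$ and $u_1\prec u_2\prec g$. Now apply ($*$) to the path $u_2,r,z$ with $c=u_1$ and with $c=g$, and to the path $f,t,s$ with $c=u_0$. We get
\[
u_1\prec z\prec g\qquad\text{and}\qquad s\prec u_0 .
\]

We claim that $z\prec s$. The trace of $g$ cuts $D_2$ in two. The curve $z$ avoids $g$ and is anchored before it, so it lies in the part that contains the $q_1$-side. Let $\alpha$ be the curve that follows $z$ from its anchor to its crossing with $u_0$, and then follows the trace of $u_0$ up to the $q_1$-side. This piece of $u_0$ has both ends on the same side of $g$. As $u_0$ and $g$ have only one common point, and cross there, the piece avoids $g$. Thus $\alpha$ avoids $g$. It also avoids $s$, which is adjacent to neither $z$ nor $u_0$. Now $\alpha$ cuts $D_2$ in two, separating the anchors before $z$ from those after $z$. The curve $s$ lies in $D_2$ and meets $g$, so it is in the same part as the trace of $g$. Since $z\prec g$, the claim follows.

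We have shown that $u_1\prec z\prec s\prec u_0$. Starting from $D_2$, Proposition~\ref{prop:cage}(b) shows that $\cage{u_1}{p_2}$ is clean, and then that $\cage{u_1}{u_0}$ is clean. As $z\sim u_0$ and $u_1\sim s$, Proposition~\ref{prop:cage}(a) gives $z\sim s$, a contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Given a {\sc 3SAT} instance with $m$ clauses, one can compute in polynomial time a connected stabbable grid intersection graph $\GG$ with $O(m)$ vertices, and a stabbed representation of it, such that the following statements are equivalent:
\begin{itemize}
\item[(i)] the instance is satisfiable;
\item[(ii)] $\GG$ is a Stick graph;
\item[(iii)] $\GG$ has Ferrers dimension at most three;
\item[(iv)] the conflict graph of $\GG$ is 3-colourable;
\item[(v)] $\GG$ is an outer-1-string graph.
\end{itemize}
In particular, it is NP-hard to distinguish Stick graphs from bipartite graphs that satisfy neither (iv) nor (v), even when a stabbed representation is part of the input.
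\end{thm}

\begin{proof}
Discard the variables that occur in no clause, and take the graph $\GG$ of Section~\ref{sec:red}. We have $|\mathcal K|=2m$ and $|X\cup Y|\le4m$, so $\GG$ has $O(m)$ vertices. It is connected by Remark~\ref{rem:ring}, so its bipartition is unique. Proposition~\ref{prop:stab} gives the stabbed representation.

Proposition~\ref{prop:yes} shows that (i) implies (ii). Stick graphs are SegRay graphs, so Proposition~\ref{prop:ferrers} shows that (ii) implies (iii) and that (iii) implies (iv). By Proposition~\ref{prop:colour}, (iv) implies (i). Finally, (ii) implies (v) as noted in Section~\ref{sec:def}, and (v) implies (i) by Proposition~\ref{prop:outer}.
\end{proof}

\section{Recognizing SegRay graphs and other superclasses of Stick graphs}\label{sec:app}

\begin{cor}\label{cor:sandwich}
Let $\mathcal C$ be a graph class that contains all the Stick graphs. Assume that each bipartite graph in $\mathcal C$ has Ferrers dimension at most three or is an outer-1-string graph. Then recognizing $\mathcal C$ is NP-hard, even for stabbable grid intersection graphs given with a stabbed representation.
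\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the graph $\GG$ belongs to $\mathcal C$ if and only if the instance is satisfiable.
\end{proof}

A {\em grounded $\mathsf L$-graph} is an intersection graph of $\mathsf L$-shapes whose top ends lie on one horizontal line. In a {\em grounded \LJ-graph}, mirror images of $\mathsf L$-shapes are allowed too. Every Stick graph is a grounded $\mathsf L$-graph \cite{CGR}, and every grounded \LJ-graph is an outer-1-string graph \cite{JT}.

\begin{thm}\label{thm:three}
Recognition is NP-complete for SegRay graphs, for 3-dimensional grid intersection graphs and for grounded \LJ-graphs, even when the input is given with a stabbed grid intersection representation.
\end{thm}

\begin{proof}
The three classes contain the Stick graphs. The graphs in the first two have Ferrers dimension at most three by Proposition~\ref{prop:ferrers}, and those in the third are outer-1-string graphs. So Corollary~\ref{cor:sandwich} applies.

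In a representation by axis-parallel pieces, each coordinate may be replaced with its rank. This gives a certificate of polynomial size, to which we add three linear extensions in the case of 3-dimensional GIG. The problems are therefore in NP.
\end{proof}

Corollary~\ref{cor:sandwich} applies in the same way to BipHook and max point-tolerance graphs, whose bipartite members are SegRay graphs, and to grounded $\mathsf L$-graphs and outer-1-string graphs. In particular, outer-1-string graphs are NP-hard to recognize already among bipartite graphs. Applied to the bipartite graphs of dimension at most three, it strengthens the theorem of \cite{FMP} as follows. Recall that a GIG always has dimension at most four.

\begin{cor}
Given a stabbed representation of a grid intersection graph, it is NP-complete to decide whether the graph has dimension at most three.
\end{cor}

\section{Conclusion}\label{sec:concl}

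No polynomially recognizable class lies between the Stick graphs and the bipartite graphs of Ferrers dimension at most three, or between the Stick graphs and the outer-1-string graphs, unless P${}={}$NP. Together with the result of \cite{CGR} on stabbable GIG, Theorem~\ref{thm:three} determines the complexity of all three recognition problems listed at the end of \cite{Rusu}.

We do not know whether the upper ends of these intervals can be raised. Is it NP-hard to distinguish Stick graphs from graphs that are not grid intersection graphs? Our reduction cannot show this, since all its outputs are stabbable. The same question may be asked for outerstring graphs. There a new idea is needed as well, because the proof of Proposition~\ref{prop:outer} uses the fact that two curves cross only once.

\begin{thebibliography}{99}\small

\bibitem{AJKS} T.~Anti\'c, V.~Jel\'inek, J.~Kratochv\'il and P.~Stumpf. Two results on outer-string graphs. In {\em Graph Drawing and Network Visualization (GD 2026)}. arXiv:2605.12253.

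\bibitem{CFMTV} J.~Cardinal, S.~Felsner, T.~Miltzow, C.~Tompkins and B.~Vogtenhuber. Intersection graphs of rays and grounded segments. {\em J. Graph Algorithms Appl.}, 22(2):273--295, 2018.

\bibitem{CG} D.~Chakraborty and K.~Gajjar. Finding geometric representations of apex graphs is NP-hard. arXiv:2104.09976.

\bibitem{CGR} D.~Chakraborty, K.~Gajjar and I.~Rusu. Recognizing geometric intersection graphs stabbed by a line. arXiv:2209.01851.

\bibitem{CFHW} S.~Chaplick, S.~Felsner, U.~Hoffmann and V.~Wiechert. Grid intersection graphs and order dimension. {\em Order}, 35:363--391, 2018.

\bibitem{CKL} S.~Chaplick, P.~Kindermann, A.~L\"offler, F.~Thiele, A.~Wolff, A.~Zaft and J.~Zink. Recognizing Stick graphs with and without length constraints. {\em J. Graph Algorithms Appl.}, 24(4):657--681, 2020.

\bibitem{Cogis} O.~Cogis. On the Ferrers dimension of a digraph. {\em Discrete Math.}, 38:47--52, 1982.

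\bibitem{DHKLM} F.~De~Luca, M.~I.~Hossain, S.~Kobourov, A.~Lubiw and D.~Mondal. Recognition and drawing of Stick graphs. arXiv:1808.10005.

\bibitem{FMP} S.~Felsner, I.~Musta\c{t}\u{a} and M.~Pergel. The complexity of the partial order dimension problem: closing the gap. {\em SIAM J. Discrete Math.}, 31:172--189, 2017.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson. {\em Computers and Intractability}. Freeman, 1979.

\bibitem{JT} V.~Jel\'inek and M.~T\"opfer. On grounded L-graphs and their relatives. {\em Electron. J. Combin.}, 26(3), 2019. arXiv:1808.04148.

\bibitem{Kra} J.~Kratochv\'il. A special planar satisfiability problem and a consequence of its NP-completeness. {\em Discrete Appl. Math.}, 52:233--252, 1994.

\bibitem{Rusu} I.~Rusu. On the complexity of recognizing Stick, BipHook and Max Point-Tolerance graphs. arXiv:2205.09076.

\bibitem{Yan} M.~Yannakakis. The complexity of the partial order dimension problem. {\em SIAM J. Algebraic Discrete Methods}, 3:351--358, 1982.

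\end{thebibliography}
\end{document}
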